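\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dimB}{\overline{\dim}_B}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\begin{document}

\title[Characteristic sets and the Morse--Sard theorem]{Characteristic sets and the Morse--Sard theorem in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest Hausdorff dimension of the characteristic set of a smooth submanifold of an arbitrary Carnot group. It depends only on the homogeneous dimension, on the codimension and on the least rank of a bracket form of the first layer. We also find the optimal bound for the characteristic set of almost every level set of a map with any prescribed horizontal H\"older smoothness.
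\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a Carnot group with Lie algebra $V_1\oplus\dots\oplus V_s$ and homogeneous dimension $Q$. A point of a submanifold $\Sigma\subset\G$ is characteristic if the tangent space of $\Sigma$ and the horizontal space do not span the tangent space of $\G$. At such points the horizontal normals degenerate and the intrinsic implicit function theorem does not apply, so one needs to know how small the set $C(\Sigma)$ of characteristic points is. Only codimensions $m\le\dim V_1$ are of interest, since otherwise $C(\Sigma)=\Sigma$. Dimensions and Hausdorff measures refer to a homogeneous distance, unless we say otherwise.

Derridj \cite{Derridj} proved that the characteristic set of a smooth hypersurface has zero surface measure. In the Heisenberg group $\H^N$, Balogh \cite{Balogh} showed that it is $\mathcal H^{Q-1}$-negligible for $C^1$ hypersurfaces and has dimension at most $N$ for $C^2$ hypersurfaces. Negligibility was extended to step two in \cite{FSSC}, and to all groups and codimensions by Magnani \cite{MagChar}. For $C^{1,\alpha}$ submanifolds the dimension is at most $Q-m-\alpha$, see \cite{MTV}. The Euclidean dimension of tangency sets is studied in \cite{BPR}. To our knowledge, no bound better than $Q-m-1$ was available in a general Carnot group, and the optimal exponent was not known even for $C^\infty$ hypersurfaces.

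There is a companion problem for maps $f:\G\to\R^m$. Let $C(f)$ be the set where the horizontal differential of $f$ is not surjective. Sard's theorem fails for this notion of critical point: every level set of the vertical coordinate of $\H^1$ contains one. The known substitute is a consequence of Magnani's coarea inequality \cite{MagCoarea}: if $f$ is Lipschitz, then $C(f)$ meets almost every level set in an $\mathcal H^{Q-m}$-negligible set. In $\R^n$, Dubovitski\u{\i}'s theorem \cite{Dub} lowers the corresponding exponent by one for each further derivative, see \cite{FKR} for H\"older classes. We ask what further horizontal derivatives give in a Carnot group.

We solve both problems. Assume that $\G$ is not commutative. Each nonzero $\lambda\in V_2^*$ defines a nonzero skew-symmetric form $\omega_\lambda(v,w)=\lambda([v,w])$ on $V_1$. We set
\begin{equation}\label{defchi}
\rho=\frac12\min_{\lambda\neq0}\operatorname{rank}\omega_\lambda,\qquad \chi_m=Q-\max\{\rho+2,\,m+1\}.
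\end{equation}

\begin{theo}\label{main1}
Let $\G$ be a Carnot group of step $s\ge2$ and let $1\le m\le\dim V_1$. If $\Sigma\subset\G$ is a $C^s$ submanifold of codimension $m$, then every compact subset of $C(\Sigma)$ has upper box dimension at most $\chi_m$. There is a real analytic submanifold of codimension $m$ whose characteristic set has Hausdorff dimension $\chi_m$.
\end{theo}

\begin{theo}\label{main2}
Let $\G$ and $m$ be as above, let $\ell\ge1$ be an integer and let $0<\alpha\le1$. If $\Omega\subset\G$ is open and $f\in C^{\ell,\alpha}_\G(\Omega,\R^m)$, then
\begin{equation}\label{mainineq}
\dim_P\big(C(f)\cap f^{-1}(y)\big)\le\max\{Q-m+1-\ell-\alpha,\ \chi_m\}
\end{equation}
for almost every $y\in\R^m$. For every choice of $\G$, $m$, $\ell$, $\alpha$ there are $\Omega$ and $f$ such that the Hausdorff dimension of $C(f)\cap f^{-1}(y)$ equals the right-hand side for a set of values $y$ of positive measure.
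\end{theo}

Here $\dim_P$ is the packing dimension, which dominates the Hausdorff dimension. The class $C^{\ell,\alpha}_\G$ involves only horizontal derivatives (Definition \ref{classes}), and its elements need not be differentiable in the Euclidean sense. Thus the Euclidean gain of one dimension per derivative persists until the dimension reaches $\chi_m$, and then it stops.

To prove the upper bounds we split $C(f)$ according to whether the derivatives of $f$ along the first $\ell$ layers span $\R^m$. Where they do not, we estimate the images of small balls by Yomdin's quantitative Sard theorem \cite{Yomdin} and we count the balls that meet each level set, as in Eilenberg's inequality. Where they do, we show that the blow-ups of the characteristic set lie in semialgebraic sets that inherit the tangency condition. The dimension of these sets is bounded by that of certain homogeneous subgroups. This argument applies to any closed semialgebraic condition on the tangent space that is invariant under dilations (Theorem \ref{tangency}).

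The examples are built in Section \ref{secopt}. In Section \ref{secapp} we treat submanifolds of lower regularity (Corollary \ref{corlow}) and we find the exact number of horizontal derivatives that the classical Morse--Sard theorem requires (Corollary \ref{corsard}).

\section{Preliminary definitions and results}

The notation $a\lesssim b$ stands for $a\le Cb$, where $C$ is independent of the points and radii involved.

\begin{defi}
A \emph{Carnot group} of step $s$ is a connected and simply connected Lie group $\G$ whose Lie algebra has a decomposition $\g=V_1\oplus\dots\oplus V_s$ with $V_s\ne\{0\}$ and $[V_1,V_j]=V_{j+1}$ for all $j$, where $V_j=\{0\}$ for $j>s$.
\end{defi}

We use exponential coordinates, so that $\G$ and $\g$ are the same set and the group law is polynomial. Fix a basis $e_1,\dots,e_n$ with $e_i\in V_{d_i}$ and $d_1\le\dots\le d_n$, and let $|\cdot|$ be the Euclidean norm for which it is orthonormal. We put
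$$H^j=V_1\oplus\dots\oplus V_j,\qquad Q_m=d_m+\dots+d_n,\qquad Q=Q_1.$$
Note that $Q_m=Q-m+1$ when $m\le\dim V_1$.

The dilation $\delta_r$ is the multiplication by $r^j$ on $V_j$. We fix a left invariant distance $d$ that induces the manifold topology and satisfies $d(\delta_rx,\delta_ry)=r\,d(x,y)$. Its closed balls are denoted by $B(x,r)$. On bounded sets $|x-y|\lesssim d(x,y)$. We also fix a closed Euclidean ball $B_E$ containing $B(0,1)$.

If $\kk=\bigoplus_j(\kk\cap V_j)$ is a graded subalgebra, we set $Q(\kk)=\sum_jj\dim(\kk\cap V_j)$. In the subgroup $\exp\kk$, a ball of radius $r$ has Haar measure proportional to $r^{Q(\kk)}$. Hence the nonempty open subsets of $\exp\kk$ have Hausdorff dimension $Q(\kk)$.

The upper box dimension $\dimB E$ is the infimum of the $t\ge0$ such that $E$ can be covered by $\lesssim r^{-t}$ balls of radius $r$ for all small $r$. If $E=\bigcup_iE_i$ is a countable union of bounded sets, then $\dim_HE\le\dim_PE\le\sup_i\dimB E_i$.

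Tangent vectors are always moved to $\g$ by left translation. So the tangent space $T_x\Sigma$ of a submanifold is a subspace of $\g$, and
$$C(\Sigma)=\{x\in\Sigma: T_x\Sigma+V_1\ne\g\}.$$
Likewise, the differential of a $C^1$ map $P$ at $h$ is the linear map $dP(h)v=X_vP(h)$ on $\g$, where $X_v$ is the left invariant vector field with value $v$ at the origin.

\begin{defi}\label{classes}
Let $\Omega\subset\G$ be open. A map $f$ belongs to $C^\ell_\G(\Omega,\R^m)$ if all derivatives $X_{v_1}\cdots X_{v_j}f$ with $0\le j\le\ell$ and $v_1,\dots,v_j\in V_1$ exist and are continuous. It belongs to $C^{\ell,\alpha}_\G(\Omega,\R^m)$ if, in addition, those of order $\ell$ are locally $\alpha$-H\"older continuous with respect to $d$.
\end{defi}

Let $f\in C^\ell_\G(\Omega,\R^m)$ and $v\in V_j$ with $j\le\ell$. Since $X_v$ is a combination of commutators of $j$ horizontal fields, the distribution $X_vf$ belongs to $C_\G^{\ell-j}$.

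\begin{defi}
The \emph{truncated differential} $D_\ell f(x):\g\to\R^m$ is the linear map that sends $v\in H^\ell$ to $X_vf(x)$ and vanishes on $V_j$ for $j>\ell$. We define
$$C(f)=\{x\in\Omega:D_\ell f(x)(V_1)\neq\R^m\},\qquad Z_\ell(f)=\{x\in\Omega:D_\ell f(x)(\g)\ne\R^m\}.$$
\end{defi}

Both sets are closed in $\Omega$, and $Z_\ell(f)\subset C(f)$. If $\ell\ge s$, then $f$ is $C^1$ in the Euclidean sense, $D_\ell f=df$, and $Z_\ell(f)$ is the usual critical set.

\begin{prop}\label{taylor}
Let $f\in C^\ell_\G(\Omega,\R^m)$ and let $E\subset\Omega$ be compact. There are $r_0\in(0,1]$ and $\eta:(0,r_0]\to(0,1]$, with $\eta(r)\to0$ as $r\to0$, for which the following holds. For all $x\in E$ and $r\le r_0$ there is a polynomial map $P$ of degree at most $\ell$ such that
\begin{equation}\label{eqtaylor}
|f(x\delta_rh)-P(h)|\le\eta(r)r^\ell,\qquad\|D_\ell f(x\delta_rh)\circ\delta_r-dP(h)\|\le\eta(r)r^\ell
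\end{equation}
for all $h\in B(0,1)$. If $f\in C_\G^{\ell,\alpha}$, one can take $\eta(r)\lesssim r^\alpha$.
\end{prop}

\begin{proof}
Let $P_x$ be the polynomial of homogeneous degree at most $\ell$ whose horizontal derivatives of order at most $\ell$ at $0$ agree with those of $h\mapsto f(xh)$. The stratified Taylor inequality \cite[Theorem 1.42]{FS} states that, for $h\in B(0,r)$, the difference $|f(xh)-P_x(h)|$ is at most $Cr^\ell$ times the oscillation on $B(x,Cr)$ of the horizontal derivatives of order $\ell$.

Let $v\in V_j$ be a unit vector. If $j\le\ell$, the Taylor polynomial of order $\ell-j$ of $X_vf$ is $X_vP_x$. Hence $|X_vf(xh)-X_vP_x(h)|$ satisfies the same bound with $r^{\ell-j}$ in place of $r^\ell$. If $j>\ell$, then $X_vP_x=0$. Now take $P=P_x\circ\delta_r$ and use $X_vP(h)=r^j(X_vP_x)(\delta_rh)$.
\end{proof}

We now turn to semialgebraic geometry, for which we refer to \cite{BCR,vdD}. A \emph{semialgebraic family} of sets consists of the fibers $\{h:(a,h)\in A\}$ of a semialgebraic set $A\subset\R^p\times\R^n$. Families of maps are defined through their graphs. Sets defined by first order formulas from semialgebraic data are semialgebraic. A \emph{Nash cell} is the image of a smooth semialgebraic embedding of an open cube $(0,1)^e$, where $e\ge0$. Every semialgebraic set is a finite union of Nash cells \cite[Proposition 2.9.10]{BCR}.

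\begin{theo}[\cite{Brocker,LS}]\label{limits}
Let $A_i$ be nonempty compact subsets of $B_E$ that belong to one semialgebraic family. If $A_i$ converges in the Hausdorff distance to a compact set $L$, then $L$ is semialgebraic.
\end{theo}

\begin{theo}[{\cite{Yomdin}, \cite[Chapter 7]{YC}}]\label{yomdin}
Let $m\le n$, let $P:\R^n\to\R^m$ be a polynomial map of degree at most $\ell$, and let $\lambda_1\ge\dots\ge\lambda_m>0$. Let $A$ be the set of points of $B_E$ at which the $i$-th largest singular value of the Jacobian matrix of $P$ is at most $\lambda_i$ for every $i$. Then, for every $\epsilon>0$, the set $P(A)$ can be covered by at most
$$C\Big(1+\sum_{i=1}^m\lambda_1\cdots\lambda_i\,\epsilon^{-i}\Big)$$
balls of radius $\epsilon$, where $C$ depends only on $n$, $m$, $\ell$ and $B_E$.
\end{theo}

\begin{prop}\label{variation}
Let $\{g_a\}$ be a semialgebraic family of bounded functions on $(0,1)^e$. Then each $g_a$ is differentiable almost everywhere, and its pointwise gradient satisfies $\int|\nabla g_a|\le C\sup|g_a|$ with $C$ independent of $a$.
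\end{prop}

\begin{proof}
A semialgebraic function is $C^1$ outside a closed set of lower dimension. The restrictions of the $g_a$ to the segments parallel to the axes form a semialgebraic family. By the monotonicity theorem and uniform finiteness \cite[Chapter 3]{vdD}, there is $M$ such that each segment splits into finitely many points and at most $M$ open intervals on which the restriction is monotone. The integral of the absolute value of its derivative is then at most $2M\sup|g_a|$. Fubini's theorem concludes the proof.
\end{proof}

Finally we describe the conditions that we shall impose on tangent spaces. We identify a subspace of $\g$ with the orthogonal projection onto it.

\begin{defi}
A \emph{tangency condition} of codimension $m$ is a nonempty compact semialgebraic set $\cT$ of subspaces of $\g$ of codimension $m$, such that $\delta_rT\in\cT$ whenever $T\in\cT$ and $r>0$. We put
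$$\chi(\cT)=\max\{Q(\kk):\kk\text{ is a graded subalgebra contained in some }T\in\cT\}.$$
\end{defi}

For a subspace $T\subset\g$, let $\gr T=\bigoplus_j\mathrm{pr}_j(T\cap H^j)$, where $\mathrm{pr}_j$ is the projection onto $V_j$. Choosing a basis of $T$ adapted to the spaces $T\cap H^j$, one sees that $\delta_rT\to\gr T$ as $r\to\infty$. Therefore
\begin{equation}\label{grclosed}
T'\subset T\in\cT\quad\Longrightarrow\quad\gr T'\subset\gr T\in\cT.
\end{equation}

\section{Dimension estimates}

We begin with two propositions. The first one is a version of Furstenberg's principle that box dimension turns into Hausdorff dimension in a suitable blow-up \cite{Furstenberg}.

\begin{prop}\label{blowup}
Let $E\subset\G$ be compact and let $0<t<\dimB E$. There are $x_i\in E$ and $r_i\to0$ such that the sets
$$E_i=\delta_{1/r_i}(x_i^{-1}E)\cap B(0,1)$$
carry probability measures that converge weakly to a measure $\nu$ with $\dim_H(\operatorname{spt}\nu)\ge t$.
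\end{prop}

\begin{proof}
Fix $t<t'<\dimB E$ and $i\ge1$. The set $E$ is a finite union of sets of diameter at most $1/i$, and one of them has upper box dimension larger than $t'$. For arbitrarily small $\epsilon>0$, this set contains a finite set $F$ with mutual distances larger than $\epsilon$ and with $\#F\ge\epsilon^{-t'}$. Choose $x\in F$ and $r\in[\epsilon,1/i]$ that maximize
$$r^{-t}\,\#(F\cap B(x,r)).$$
Testing with $r=1/i$, we see that the maximum is at least $\epsilon^{-t'}$. A volume comparison then gives
$$(r/\epsilon)^Q\gtrsim\#(F\cap B(x,r))\ge r^t\epsilon^{-t'}\ge\epsilon^{t-t'}.$$
So we can take $\epsilon$ so small that $\epsilon/r\le1/i$. Let $x_i=x$ and $r_i=r$, and let $\nu_i$ be the normalized counting measure on $\delta_{1/r}(x^{-1}F)\cap B(0,1)$.

A ball of radius $\tau$ that meets the support of $\nu_i$ lies in a ball of radius $2\tau$ centered on this support. By maximality, its $\nu_i$-measure is at most $(2\tau)^t$ whenever $1/i\le\tau\le1/2$. A subsequence of $\nu_i$ converges weakly to a probability measure $\nu$, which gives mass at most $(2\tau)^t$ to every open ball of radius $\tau\le1/2$. The mass distribution principle yields the statement.
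\end{proof}

The second proposition goes back to Gromov \cite[0.6.B]{Gromov} and to Magnani and Vittone \cite{MV}. We include the short proof of the part that we need.

\begin{prop}\label{equiregular}
Let $S\subset\G$ be a smooth submanifold on which all the functions $x\mapsto\dim(T_xS\cap H^j)$ are locally constant. For every $x\in S$, the space $\kk=\gr T_xS$ is a graded subalgebra, and some neighbourhood of $x$ in $S$ has upper box dimension at most $Q(\kk)$.
\end{prop}

\begin{proof}
Near $x$, the spaces $T_zS\cap H^j$ form smooth subbundles of $TS$. Let $Y=\sum a_pX_{e_p}$ and $Y'=\sum b_qX_{e_q}$ be sections of the $i$-th and of the $j$-th subbundle. The field
$$[Y,Y']=\sum a_pb_q[X_{e_p},X_{e_q}]+\sum(Yb_q)X_{e_q}-\sum(Y'a_p)X_{e_p}$$
is tangent to $S$ and takes values in $H^{i+j}$. The last two sums take values in $H^{i+j-1}$, so $\mathrm{pr}_{i+j}[Y,Y']=[\mathrm{pr}_iY,\mathrm{pr}_jY']$. Hence $\kk$ is a subalgebra.

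Choose a local frame $Y_1,\dots,Y_e$ of $TS$ adapted to the subbundles, so that $Y_a$ takes values in $H^{j_a}$ and $\sum_aj_a=Q(\kk)$. Let $r\le1$ be small, and consider an integral curve of $Y_a$ defined on a time interval of length $r^{j_a}$. Its image under $\delta_{1/r}$ has bounded length for the left invariant Riemannian metric. So the curve has $d$-diameter $\lesssim r$.

It follows that the composition of the flows of $Y_1,\dots,Y_e$, started at a point $z$ near $x$, maps the box $\prod_a[-r^{j_a},r^{j_a}]$ into $S\cap B(z,Cr)$. For small $r$ this map is injective and its Jacobian is bounded below, uniformly in $z$. Thus $S\cap B(z,Cr)$ has Riemannian $e$-volume $\gtrsim r^{Q(\kk)}$. A disjoint family of such balls centered near $x$ has therefore $\lesssim r^{-Q(\kk)}$ elements, which gives the bound on the dimension.
\end{proof}

The upper bound in Theorem \ref{main1} will be a special case of the next result, which holds for every level set.

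\begin{theo}\label{tangency}
Let $\cT$ be a tangency condition of codimension $m$, let $\ell\ge1$ and let $f\in C^\ell_\G(\Omega,\R^m)$. Let $E$ be a compact subset of a level set of $f$. Assume that $D_\ell f(x)$ is surjective and that $\ker D_\ell f(x)\in\cT$ for every $x\in E$. Then
$$\dimB E\le\chi(\cT).$$
\end{theo}

\begin{proof}
We may assume that $f=0$ on $E$ and that $\dimB E>0$. Fix $0<t<\dimB E$ and take $x_i$, $r_i$, $E_i$ and $\nu$ from Proposition \ref{blowup}. We have to show that $t\le\chi(\cT)$.

Let $P:\G\to\R^m$ be a polynomial map of degree at most $\ell$ and let $\epsilon>0$. We denote by $A(P,\epsilon)$ the set of all $h\in B_E$ such that $|P(h)|\le1$ and such that, for some $T\in\cT$,
\begin{equation}\label{defA}
\dist(v,T)\le\epsilon\big(|v|+|dP(h)v|\big)\qquad\text{for all }v\in\g.
\end{equation}
The distance in \eqref{defA} is the Euclidean one. The sets $A(P,\epsilon)$ are compact, because $\cT$ is compact. They form a semialgebraic family, parametrized by $\epsilon$ and by the coefficients of $P$. No bound on these coefficients is required.

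\medskip
\textbf{Claim 1.} There are polynomial maps $P_i$ of degree at most $\ell$ and numbers $\epsilon_i\to0$ such that $E_i\subset A(P_i,\epsilon_i)$ for all large $i$.

\smallskip
By compactness there is $c>0$ such that $|D_\ell f(x)^*\xi|\ge c|\xi|$ for all $x\in E$ and $\xi\in\R^m$. Let $x\in E$, $r\le1$ and $\Lambda=D_\ell f(x)\circ\delta_r$. Since $D_\ell f(x)^*\xi\in H^\ell$, we have $|\Lambda^*\xi|\ge cr^\ell|\xi|$. Hence
\begin{equation}\label{kerest}
\dist(v,\ker\Lambda)\le c^{-1}r^{-\ell}|\Lambda v|\qquad\text{for all }v\in\g.
\end{equation}
Moreover $\ker\Lambda=\delta_{1/r}\ker D_\ell f(x)$ belongs to $\cT$.

Apply Proposition \ref{taylor} at $x_i$ with radius $r_i$, and let $P_i$ be the resulting polynomial divided by $\eta(r_i)r_i^\ell$. Let $h\in E_i$, so that $x=x_i\delta_{r_i}h\in E$, and put $\Lambda=D_\ell f(x)\circ\delta_{r_i}$. As $f(x)=0$, the estimates \eqref{eqtaylor} give
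$$|P_i(h)|\le1,\qquad|\Lambda v|\le\eta(r_i)r_i^\ell\big(|v|+|dP_i(h)v|\big).$$
By \eqref{kerest}, condition \eqref{defA} holds with $T=\ker\Lambda$ and $\epsilon_i=\eta(r_i)/c$. This proves Claim 1.

\medskip
After passing to a subsequence, the sets $A_i=A(P_i,\epsilon_i)$ converge in the Hausdorff distance to a compact set $L$. It is semialgebraic by Theorem \ref{limits}. It contains the support of $\nu$, so
\begin{equation}\label{lowerL}
\dim_HL\ge t.
\end{equation}

\medskip
\textbf{Claim 2.} If $S\subset L$ is a Nash cell and $x\in S$, then $T_xS$ is contained in an element of $\cT$.

\smallskip
Let $\phi:(0,1)^e\to S$ be a smooth semialgebraic parametrization. We may assume $e\ge1$. For $u\in(0,1)^e$, consider the points of $A_i$ at least Euclidean distance from $\phi(u)$, and let $\phi_i(u)$ be the first of them in the lexicographic order. This is a first order definition in terms of $u$, $\epsilon_i$ and the coefficients of $P_i$. Hence the components of all the maps $\phi_i-\phi$ and $P_i\circ\phi_i$ belong to one semialgebraic family. Furthermore
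$$\sup|\phi_i-\phi|\to0,\qquad\sup|P_i\circ\phi_i|\le1.$$
By Proposition \ref{variation},
\begin{equation}\label{gradconv}
\nabla(\phi_i-\phi)\to0\qquad\text{and}\qquad\epsilon_i\nabla(P_i\circ\phi_i)\to0
\end{equation}
in $L^1$. Along a subsequence, the convergence holds almost everywhere.

Fix a point $u$ at which all the $\phi_i$ are differentiable and \eqref{gradconv} holds. Let $T_i\in\cT$ be a subspace for which \eqref{defA} is satisfied at $\phi_i(u)\in A_i$, and let $T\in\cT$ be a cluster point of the $T_i$. For $a\in\R^e$, let $v_i,v\in\g$ be the left translates to the origin of $\partial_a\phi_i(u)$ and $\partial_a\phi(u)$. Then $v_i\to v$, and by the chain rule
$$\dist(v_i,T_i)\le\epsilon_i\big(|v_i|+|\partial_a(P_i\circ\phi_i)(u)|\big)\to0.$$
So $v\in T$ for every $a$, that is, $T_{\phi(u)}S\subset T$. This proves the claim on a dense subset of $S$. It extends to all of $S$ by the compactness of $\cT$.

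\medskip
\textbf{Claim 3.} Every semialgebraic set $L'\subset L$ satisfies $\dim_HL'\le\chi(\cT)$.

\smallskip
We use induction on the semialgebraic dimension of $L'$. Finite sets are trivial, and it suffices to consider a Nash cell $S\subset L$. The functions $x\mapsto\dim(T_xS\cap H^j)$ are semialgebraic and take finitely many values. Hence they are locally constant outside a relatively closed semialgebraic set $S_0\subset S$ of lower dimension, to which the inductive hypothesis applies.

Let $x\in S\setminus S_0$. By Proposition \ref{equiregular}, $\kk=\gr T_xS$ is a graded subalgebra and a neighbourhood of $x$ in $S$ has dimension at most $Q(\kk)$. By Claim 2 and \eqref{grclosed}, $\kk$ is contained in an element of $\cT$, so $Q(\kk)\le\chi(\cT)$. Countably many such neighbourhoods cover $S\setminus S_0$, and Claim 3 follows.

\medskip
Claim 3 and \eqref{lowerL} give $t\le\chi(\cT)$.
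\end{proof}

The tangency condition that describes characteristic points is
$$\cT_m=\{T\subset\g:\operatorname{codim}T=m,\ T+V_1\neq\g\}.$$

\begin{prop}\label{algebra}
If $s\ge2$ and $1\le m\le\dim V_1$, then $\chi(\cT_m)=\chi_m$.
\end{prop}

\begin{proof}
A graded subalgebra $\kk$ lies in an element of $\cT_m$ if and only if $\operatorname{codim}\kk\ge m$ and $\kk+V_1\ne\g$. Let $c_j$ be the codimension of $\kk\cap V_j$ in $V_j$. The two conditions say that $\sum_jc_j\ge m$ and that $c_j\ge1$ for some $j\ge2$. They imply
\begin{equation}\label{codimest}
Q-Q(\kk)=\sum_jjc_j\ge\max\{c_1+2,\,m+1\}.
\end{equation}

We show that $c_1\ge\rho$. Let $W=\kk\cap V_1$ and let $\mathfrak a\subset\kk$ be the subalgebra generated by $W$. Suppose that $[W,W]=V_2$. For $v\in V_1$, the derivation $\operatorname{ad}v$ maps $W$ into $V_2\subset\mathfrak a$, so it preserves $\mathfrak a$. Since $V_1$ generates $\g$, the subalgebra $\mathfrak a$ is an ideal. It contains $V_2$, and hence $V_j$ for all $j\ge2$. This contradicts $\kk+V_1\ne\g$.

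Therefore some nonzero $\lambda\in V_2^*$ vanishes on $[W,W]$, that is, $W$ is isotropic for $\omega_\lambda$. The codimension of an isotropic subspace is at least half the rank of the form. So $c_1\ge\rho$, and \eqref{codimest} gives $\chi(\cT_m)\le\chi_m$.

Conversely, choose $\lambda$ with $\operatorname{rank}\omega_\lambda=2\rho$ and an $\omega_\lambda$-isotropic subspace $W\subset V_1$ of codimension $\max\{\rho,m-1\}$. Then
$$\kk=W\oplus\ker\lambda\oplus V_3\oplus\dots\oplus V_s$$
is a graded subalgebra of codimension at least $m$, with $\kk+V_1\ne\g$ and $Q(\kk)=\chi_m$.
\end{proof}

It remains to deal with the points where the truncated differential is not surjective.

\begin{theo}\label{degenerate}
Let $1\le m\le n$, let $\ell\ge d_m$ and let $f\in C^\ell_\G(\Omega,\R^m)$.
\begin{enumerate}
\item[(i)] If $\ell\ge Q_m$, then $f(Z_\ell(f))$ has Lebesgue measure zero.
\item[(ii)] If $f\in C^{\ell,\alpha}_\G(\Omega,\R^m)$, then for almost every $y\in\R^m$
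$$\dim_P\big(Z_\ell(f)\cap f^{-1}(y)\big)\le\max\{Q_m-\ell-\alpha,\,0\}.$$
\end{enumerate}
\end{theo}

\begin{proof}
As $Z_\ell(f)$ is $\sigma$-compact, we can replace it by a compact subset $E$. Let $x\in E$ and $r\le r_0$, take $P$ from Proposition \ref{taylor}, and set $\epsilon=\eta(r)r^\ell$. Note that $\epsilon\le r^{d_i}$ for all $i\le m$.

Let $h\in B(0,1)$ be such that $x\delta_rh\in E$. The $i$-th singular value of $D_\ell f(x\delta_rh)\circ\delta_r$ is $\lesssim r^{d_i}$, and the $m$-th one is zero. The Jacobian matrix of $P$ at $h$ is the product of $dP(h)$ and a matrix of bounded norm. By \eqref{eqtaylor}, its singular values are at most
$$\lambda_i=Cr^{d_i}\quad(i<m),\qquad\lambda_m=C\epsilon.$$
By Theorem \ref{yomdin}, the values of $P$ at all these points $h$ are covered by $\lesssim r^{d_1+\dots+d_{m-1}}\epsilon^{1-m}$ balls of radius $\epsilon$. By \eqref{eqtaylor}, the concentric balls of radius $2\epsilon$ cover $f(E\cap B(x,r))$. Consequently
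\begin{equation}\label{image}
\mathcal L^m\big(f(E\cap B(x,r))\big)\lesssim\eta(r)\,r^{Q-Q_m+\ell}.
\end{equation}

Cover $E$ by $\lesssim r^{-Q}$ balls of radius $r$ centered on $E$, and let $N_r(y)$ be the number of these balls that meet $E\cap f^{-1}(y)$. Summing \eqref{image} over the balls, we get
$$\int_{\R^m}N_r(y)\,dy\lesssim\eta(r)\,r^{\ell-Q_m}.$$
Since $N_r\ge1$ on $f(E)$, letting $r\to0$ proves (i).

In case (ii) we have $\eta(r)\lesssim r^\alpha$. For every $t>\max\{Q_m-\ell-\alpha,0\}$, the sum of $2^{-jt}N_{2^{-j}}$ over all $j$ with $2^{-j}\le r_0$ is then integrable. At each $y$ where it is finite, $\dimB(E\cap f^{-1}(y))\le t$. We conclude by taking a decreasing sequence of values of $t$.
\end{proof}

\section{Optimality}\label{secopt}

Each of the two terms in \eqref{mainineq} has its own example.

\begin{prop}\label{exsmooth}
Let $\cT$ be a tangency condition of codimension $m$. There is a real analytic submersion $f$ from a neighbourhood of $0\in\G$ to $\R^m$ such that, for every $y$ near $0$, the set $\{x\in f^{-1}(y):\ker df(x)\in\cT\}$ has Hausdorff dimension at least $\chi(\cT)$.
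\end{prop}

\begin{proof}
Choose $\kk\subset T\in\cT$ with $Q(\kk)=\chi(\cT)$, and let $\K=\exp\kk$. Write $T=\kk\oplus W$ and $\g=U\oplus T$, and identify $U$ with $\R^m$. The map
$$\Psi:U\times\K\times W\to\G,\qquad\Psi(y,z,w)=\exp(y)\,z\exp(w),$$
is a real analytic diffeomorphism near the origin. Let $f$ be the first component of its local inverse. The level set $f^{-1}(y)$ is parametrized by $\Psi(y,\cdot,\cdot)$. At the point $\exp(y)z$ its tangent space, translated to the origin, is $\kk\oplus W=T$. So the set in the statement contains a left translate of a neighbourhood of the origin in $\K$.
\end{proof}

The second example is a Cantor-type construction in the manner of Whitney \cite{Whitney}. Since $\G$ need not split as a product and need not contain a lattice, we use packings in place of a grid.

\begin{prop}\label{exrough}
Let $1\le m\le n$, $\ell\ge1$ and $0<\alpha\le1$, and assume that $k=\ell+\alpha<Q_m$. There is $f\in C^{\ell,\alpha}_\G(\G,\R^m)$ such that
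$$\dim_H\big(Z_\ell(f)\cap f^{-1}(y)\big)\ge Q_m-k$$
for every $y$ in a set with nonempty interior.
\end{prop}

\begin{proof}
The span of $e_m,\dots,e_n$ is a graded ideal, so it defines a normal homogeneous subgroup $\K$ of dimension $Q_m$. The projection $\pi$ onto the first $m-1$ coordinates is the quotient map onto $\G/\K=\R^{m-1}$, which is a point if $m=1$. The distance $\bar d$ between cosets is a homogeneous distance on $\G/\K$. Let $D$ be its closed ball of center $0$ and radius $1/4$.

\medskip
\textbf{Claim.} There is $c>0$ with the following property. For every $L\ge4$ there are a finite set $Y\subset D$ and sets $F_q\subset\pi^{-1}(q)\cap B(0,1/2)$, for $q\in Y$, such that
\begin{itemize}
\item every point of $D$ is within distance $1/(4L)$ of $Y$;
\item each $F_q$ has $\lfloor cL^{Q_m}\rfloor$ points;
\item distinct points of $F=\bigcup_qF_q$ are more than $5/L$ apart.
\end{itemize}

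\smallskip
Let $Y$ be a maximal subset of $D$ with mutual distances larger than $1/(4L)$. We choose the points of the sets $F_q$ one at a time. Equip each coset of $\K$ with the left translate of a fixed Haar measure of $\K$. For $q\in Y$, the coset $\pi^{-1}(q)$ meets $B(0,1/4)$, so $\pi^{-1}(q)\cap B(0,1/2)$ has measure at least a constant $c_0>0$.

A point already chosen in $F_{q'}$ forbids a part of $\pi^{-1}(q)$ only if $\bar d(q,q')\le5/L$. By a volume comparison, this happens for at most $C_1$ points $q'\in Y$. The part forbidden by one point has diameter at most $10/L$, hence measure at most $C_2L^{-Q_m}$. The constants $c_0$, $C_1$, $C_2$ do not depend on $L$. If $cC_1C_2<c_0$, there is always room for the next point. This proves the claim.

\medskip
Let $L_0\ge4$ be large and set
$$L_j=L_0+j,\qquad r_0=1,\qquad r_j=r_{j-1}/L_j,\qquad a_j=r_{j+1}^k.$$
For $j\ge1$, let $F^j=\bigcup_qF^j_q$ be given by the claim with $L=L_j$. Give each $z\in F^j$ a label $\iota(z)\in\{0,\dots,\lceil L_{j+1}^k\rceil-1\}$, distributing the labels as evenly as possible on each $F^j_q$. Since $k<Q_m$, if $L_0$ is large then every label occurs at least $M_j$ times on each $F_q^j$, where $M_j$ is a positive integer with
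$$M_j\ge c'L_j^{Q_m-k}$$
and $c'>0$ is independent of $j$.

We define a tree whose nodes are pairs $(p,b)\in\G\times\R$. The only node of generation $0$ is $(0,0)$. The children of a node $(p,b)$ of generation $j-1$ are
$$\big(p\,\delta_{r_{j-1}}z,\ b+\iota(z)a_j\big),\qquad z\in F^j.$$
By induction, the points $p$ of generation $j$ are more than $5r_j$ apart. If $(p,b)$ has generation $j$ and parent $(p',b')$, then
$$B(p,2r_j)\subset B(p',r_{j-1}),\qquad0\le b-b'\le a_{j-1}=r_j^k.$$

Fix a smooth function $\varphi$ that is supported in $B(0,2)$ and equals $1$ in a neighbourhood of $B(0,1)$. Define
$$u(x)=\sum_{j\ge1}\ \sum_{(p,b)\text{ of generation }j}(b-b')\,\varphi\big(\delta_{1/r_j}(p^{-1}x)\big).$$
The terms of generation $j$ have disjoint supports, and their horizontal derivatives of order $i\le\ell$ are $\lesssim r_j^{k-i}$. So the series converges uniformly together with these derivatives, and $u\in C^\ell_\G$.

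Now apply a horizontal derivative of order $\ell$ to each term. The resulting functions have uniformly bounded $\alpha$-H\"older seminorms, by scaling. Each of them vanishes outside the corresponding annulus $B(p,2r_j)\setminus B(p,r_j)$, and all these annuli are pairwise disjoint. Thus at most two terms contribute to an increment between two given points. Hence $u\in C_\G^{\ell,\alpha}$, and we set $f=(\pi,u)$.

Fix $y=(q,\tau)\in D\times[0,a_0]$. Call a node $(p,b)$ of generation $j$ \emph{good} if
$$\bar d(\pi(p),q)\le r_j/4\qquad\text{and}\qquad b\le\tau\le b+a_j.$$
The root is good. By the claim and the choice of the labels, a good node of generation $j-1$ has at least $M_j$ good children. We keep exactly $M_j$ of them and obtain a subtree.

An infinite branch $(p_j,b_j)$ of this subtree determines a point $x\in\bigcap_jB(p_j,r_j)$. We have $\pi(x)=q$ and $u(x)=\lim_jb_j=\tau$. Every term of the series is constant near $x$, so $D_\ell u(x)=0$. Therefore $x\in Z_\ell(f)\cap f^{-1}(y)$.

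Consider the uniform probability measure on the branches, transported to these points. A ball of radius $r\in[r_{j+1},r_j)$ meets at most one ball $B(p,r_j)$ of generation $j$. Its measure is then at most
$$(M_1\cdots M_j)^{-1}\le(c')^{-j}r_j^{Q_m-k}.$$
Since $j/\log r_j\to0$ and $\log r_{j+1}/\log r_j\to1$, this is $\lesssim r^t$ for each $t<Q_m-k$. The mass distribution principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Locally $\Sigma$ is the zero set of a $C^s$ submersion $f$ with values in $\R^m$. Then $f\in C^s_\G$, and $\ker D_sf(x)=T_x\Sigma$ for $x\in\Sigma$. A compact subset of $C(\Sigma)$ is thus a finite union of compact sets to which Theorem \ref{tangency} applies with $\cT=\cT_m$. The upper bound follows from Proposition \ref{algebra}. It is attained by a level set of the map in Proposition \ref{exsmooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
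If $x\in C(f)\setminus Z_\ell(f)$, then $D_\ell f(x)$ is surjective and its restriction to $V_1$ is not. Hence its kernel belongs to $\cT_m$. For every $y$, the set $(C(f)\setminus Z_\ell(f))\cap f^{-1}(y)$ is $\sigma$-compact. By Theorem \ref{tangency} and Proposition \ref{algebra}, its packing dimension is at most $\chi_m$. Since $d_m=1$, $Q_m=Q-m+1$ and $\chi_m\ge0$, Theorem \ref{degenerate}(ii) completes the proof of \eqref{mainineq}.

If the right-hand side of \eqref{mainineq} equals $\chi_m$, it is attained by the map of Proposition \ref{exsmooth} with $\cT=\cT_m$. Otherwise $Q_m-\ell-\alpha>\chi_m\ge0$, and it is attained by the map of Proposition \ref{exrough}.
\end{proof}

\section{Applications}\label{secapp}

Theorem \ref{main2} also gives information on a single submanifold, through a translation argument of Magnani \cite{MagChar}.

\begin{coro}\label{corlow}
Let $s\ge2$, $1\le m\le\dim V_1$, $\ell\ge1$ and $0<\alpha\le1$. If $\Sigma\subset\G$ is a submanifold of codimension $m$ and of Euclidean class $C^{\ell,\alpha}$, then
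$$\dim_PC(\Sigma)\le\max\{Q-m+1-\ell-\alpha,\ \chi_m\}.$$
\end{coro}

\begin{proof}
Fix $x_0\in\Sigma$. Choose an $m$-dimensional subspace $U\subset\g$ such that $\exp(U)x_0$ is transversal to $\Sigma$ at $x_0$. The map $(y,x)\mapsto\exp(y)x$ is a $C^{\ell,\alpha}$ diffeomorphism from a neighbourhood $U'\times\Sigma'$ of $(0,x_0)$ in $U\times\Sigma$ onto an open subset of $\G$. The first component $f$ of its inverse is of class $C^{\ell,\alpha}$, hence of class $C_\G^{\ell,\alpha}$. For every $y\in U'$,
$$C(f)\cap f^{-1}(y)=\exp(y)\,C(\Sigma'),$$
which is isometric to $C(\Sigma')$. Apply Theorem \ref{main2} and cover $\Sigma$ by countably many sets $\Sigma'$.
\end{proof}

For $\ell=1$ we recover the exponent $Q-m-\alpha$ of \cite{MTV}. The corollary is optimal whenever the maximum equals $\chi_m$. We do not claim that it is optimal for Euclidean H\"older classes in the remaining cases.

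\begin{coro}\label{corsard}
Let $1\le m\le n$ and let $\ell\ge s$ be an integer. The Euclidean critical values of every $f\in C^\ell_\G(\G,\R^m)$ form a Lebesgue null set if and only if
$$\ell\ge d_m+\dots+d_n.$$
\end{coro}

\begin{proof}
The critical set of $f$ is $Z_\ell(f)$. Use Theorem \ref{degenerate}(i) if $\ell\ge Q_m$, and Proposition \ref{exrough} with $\alpha=1/2$ if $\ell<Q_m$.
\end{proof}

For $\G=\R^n$ this is the classical condition $\ell\ge n-m+1$ of \cite{Sard}. For real functions on $\H^1$ it reads $\ell\ge4$, whereas six horizontal derivatives are needed to guarantee the Euclidean class $C^3$.

Other tangency conditions can be treated in the same way. For instance, consider the points at which a submanifold is horizontal.

\begin{coro}
Let $s\ge2$ and let $a$ be the largest dimension of a commutative subalgebra contained in $V_1$. If $\Sigma$ is a $C^s$ submanifold of dimension $p\le\dim V_1$, then the compact subsets of $\{x\in\Sigma:T_x\Sigma\subset V_1\}$ have upper box dimension at most $\min\{p,a\}$. This bound is attained.
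\end{coro}

\begin{proof}
The $p$-dimensional subspaces of $V_1$ form a tangency condition $\cT$. A subalgebra contained in $V_1$ is commutative, so $\chi(\cT)=\min\{p,a\}$. Apply Theorem \ref{tangency} and Proposition \ref{exsmooth}.
\end{proof}

\begin{rema}
Let us compute the exponent $\chi_1=Q-2-\rho$ in some cases. In $\H^N$ we have $Q=2N+2$ and $\rho=N$, which gives Balogh's exponent $N$. In a group of Heisenberg type all the forms $\omega_\lambda$ are nondegenerate, so $\chi_1=Q-2-\frac12\dim V_1$. In non-commutative free Carnot groups, and in all non-commutative groups with $\dim V_1=2$, we have $\rho=1$ and $\chi_1=Q-3$.

In general $\rho\ge1$. Hence the characteristic set of a $C^{2,1}$ hypersurface has dimension at most $Q-3$ in every Carnot group, by Corollary \ref{corlow}. Finally, \eqref{defchi} shows that the earlier exponent $Q-m-1$ is optimal for smooth submanifolds exactly when $m\ge\rho+1$.
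\end{rema}

\end{document}
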